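\documentclass{article}
\usepackage{amssymb,mathrsfs,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\setenumerate{label=(\arabic*)}

\newcommand{\scru}{\mathscr{U}}
\newcommand{\scrv}{\mathscr{V}}
\newcommand{\scrw}{\mathscr{W}}
\newcommand{\scrg}{\mathscr{G}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sp}{\pi_{n}^{Sp}}
\newcommand{\Spd}[1]{\pi_{n}^{Sp,\,#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Shape kernels and Spanier groups for every degree of local connectivity}
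\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aceti and Brazas proved that, for a paracompact Hausdorff $LC^{n-1}$ space $X$, the kernel of the canonical homomorphism $\Psi_n:\pi_n(X,x_0)\to\check{\pi}_n(X,x_0)$ is the $n$-th Spanier group. We describe this kernel for every degree of local connectivity. To do so, we introduce Spanier groups of order $d$, in which small spheres are replaced by spheres that nearly factor through contractible $d$-dimensional polyhedra. If $X$ is $LC^m$ and $m\leq n-1$, then $\ker(\Psi_n)$ is the Spanier group of order $n-m$, and this order is optimal for all $m\leq n-2$. We also prove the Aceti--Brazas equality itself under weaker hypotheses. Finally, we show that the pseudometric and shape topologies on $\pi_n$ agree for all $LC^m$ Peano continua exactly when $n\leq 2m+1$, which solves a problem of Brazas and Fabel.
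\end{abstract}

\section{Introduction}

A map $S^n\to X$ into a locally complicated space may be essential and yet become null-homotopic under every map from $X$ to a polyhedron. The classes that die in every polyhedron form the \textit{$n$-th shape kernel}, which is the kernel of the canonical homomorphism $\Psi_n:\pi_n(X,x_0)\to\check{\pi}_n(X,x_0)$ to the \v{C}ech homotopy group. One would like to recognize these classes by the geometry of their representatives in $X$. In this paper, we determine how simple the representatives can be made, in terms of the local connectivity of $X$.

The known descriptions use Spanier groups, which come from covering space theory \cite{Spanier} and were defined in higher dimensions in \cite{BKP}. For an open cover $\scru$, the group $\Sp(\scru,x_0)$ is generated by path-conjugates of $n$-spheres that lie in members of $\scru$, and $\Sp(X,x_0)$ is the intersection over all $\scru$. This intersection is always contained in $\ker(\Psi_n)$ \cite{FZ,BKP}. Brazas and Fabel \cite{BFthick} proved equality for $n=1$ when $X$ is paracompact, Hausdorff, and locally path connected. Aceti and Brazas \cite[Theorem 1.1]{AB} proved it for all $n$ when $X$ is paracompact, Hausdorff, and $LC^{n-1}$. To our knowledge, this hypothesis has not been weakened since. The ``thick'' Spanier groups in the literature give nothing more here, because they coincide with the ordinary ones for paracompact Hausdorff spaces; see \cite[Remark 4.3]{SM}.

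A sphere lies in a member of $\scru$ when, up to an error measured by $\scru$, it factors through a point. Replacing the point by a contractible polyhedron of dimension at most $d$ gives the \textit{Spanier group of order $d$} (Definition \ref{spdef}) and a filtration
\[\Sp(X,x_0)=\Spd{0}(X,x_0)\subseteq\Spd{1}(X,x_0)\subseteq\Spd{2}(X,x_0)\subseteq\cdots\subseteq\ker(\Psi_n).\]
Our main result says where this filtration reaches the shape kernel. As usual, every space is $LC^{-1}$.

\begin{theorem}\label{main}
Let $n\geq 1$ and $-1\leq m\leq n-1$. For every paracompact Hausdorff $LC^m$ space $X$ and every $x_0\in X$,
\[\ker(\Psi_n)=\Spd{n-m}(X,x_0).\]
If $m\leq n-2$, there is an $LC^m$ metric continuum with $\ker(\Psi_n)\neq\Spd{n-m-1}(X,x_0)$.
\end{theorem}

Together with \cite{AB}, this determines the least order that describes $\ker(\Psi_n)$ for all paracompact Hausdorff $LC^m$ spaces. It is $n-m$ if $m\leq n-2$, and it is $0$ if $m\geq n-1$. For $m\geq 0$, the examples that prove optimality are locally contractible except at one point. There is also a converse: the cover-by-cover form of the theorem characterizes the $LC^m$ property (Corollary \ref{converse}).

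The proof begins with the description of shape by nearly continuous functions (see \cite{Kieboom}), and the case $m=-1$ is essentially a restatement of that description. We then use Lefschetz's method of extending partial realizations, as in \cite{KS,AB}. In an $LC^m$ space this method realizes only the $(m+1)$-skeleton of a polyhedral null-homotopy. The new step, in Section \ref{secproof}, is to pull the sphere along that part until it nearly factors through the cone on a dual skeleton. The join decomposition used for this is classical; see \cite{BB} for its use in estimating Urysohn width.

In Section \ref{secordinary} we return to the ordinary Spanier group and obtain the conclusion of Aceti and Brazas from weaker hypotheses. Call $Z\subseteq X$ \textit{zero-dimensional in $X$} if, for each open cover $\scru$ of $X$, the set $Z$ can be covered by pairwise disjoint open sets, each lying in a member of $\scru$. Any subset of covering dimension zero in a metrizable space has this property.

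\begin{theorem}\label{ordinary}
Let $0\leq m<n\leq 2m+1$ and let $X$ be path connected, paracompact, Hausdorff, and $LC^m$. Suppose that
\begin{enumerate}
\item the set of points at which $X$ is not $LC^{n-1}$ is zero-dimensional in $X$, and
\item $\pi_i(X,x_0)=0$ for $2\leq i\leq n-m$.
\end{enumerate}
Then $\ker(\Psi_n)=\Sp(X,x_0)$.
\end{theorem}

For $m=n-1$, both conditions are vacuous and we recover \cite[Theorem 1.1]{AB}. For an $m$-connected, $LC^m$ metrizable space that is locally contractible outside a countable set, the theorem extends the range of the equality from $n\leq m+1$ to $n\leq 2m$. Examples \ref{exoptimal}, \ref{exarc}, and \ref{exrange} show that one cannot shorten the range in (2), allow an arc in (1), or allow $n=2m+2$.

Our last result concerns a second way of recognizing the shape kernel. For a metric space $X$, Brazas and Fabel \cite{BFmetric} define a pseudometric $\rho$ on $\pi_n(X,x_0)$ as the infimum of the uniform distances between based representatives. For path-connected compact $X$, they prove that its topology is at least as fine as the shape topology, and that the two agree if $X$ is $LC^{n-1}$ \cite[Theorem 1.1]{BFmetric}. They ask for a Peano continuum on which the topologies differ when $n\geq 2$ \cite[Problem 1.2]{BFmetric}. It turns out that about half of their hypothesis is needed.

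\begin{theorem}\label{metric}
Let $n\geq 1$ and $m\geq 0$. If $n\leq 2m+1$, then the pseudometric and shape topologies on $\pi_n(X,x_0)$ agree for every $LC^m$ Peano continuum $X$, and hence $\ker(\Psi_n)=\{g\mid\rho(g,0)=0\}$. If $n\geq 2m+2$, then there is an $LC^m$ Peano continuum with a class $\zeta\in\ker(\Psi_n)$ such that $\rho(\zeta,0)>0$.
\end{theorem}

\section{Preliminaries and Notation}

Covers are open and maps are continuous, but a \textit{function} need not be continuous. Spaces are not assumed to be path connected. A subset of $X$ is \textit{$\scru$-small} if it lies in a member of the cover $\scru$. Maps $f,g$ into $X$ are \textit{$\scru$-close} if every set $\{f(z),g(z)\}$ is $\scru$-small. We write $\St(A,\scru)$ for the union of the members of $\scru$ that meet $A$. A cover $\scrv$ \textit{star-refines} $\scru$ if $\St(V,\scrv)$ is $\scru$-small for all $V\in\scrv$. Every cover of a paracompact Hausdorff space has a star refinement \cite{Stone}.

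We say that $X$ is \textit{$LC^m$ at $x$} if each neighborhood $U$ of $x$ contains a neighborhood $V$ of $x$ such that all maps $S^k\to V$ with $0\leq k\leq m$ extend to maps $D^{k+1}\to U$. It is $LC^m$ if this holds at every point.

\subsection{Simplicial complexes and cells}

We identify a simplicial complex $K$ with its realization in the weak topology. Its $r$-skeleton is $K_r$, its barycentric subdivision is $\sd K$, its cone is $CK$, and the open star of a vertex $v$ is $\st(v)$. Fix an $(n+1)$-simplex $\Delta\subseteq\bbr^{n+1}$ with barycenter $0$, and identify $S^n$ with $\partial\Delta$, based at a vertex $z_0$. For $P\subseteq\partial\Delta$, we take $CP$ to be $\{\lambda z\mid z\in P,\ 0\leq\lambda\leq1\}$.

\begin{remark}\label{cells}
The examples use the following standard facts. Suppose that $X$ is obtained from a paracompact Hausdorff space $Y$ by attaching cells in finitely many stages. Then $X$ is paracompact Hausdorff. Thickening open sets by collars in the cells, as in \cite[Appendix]{Hatcher}, shows that $Y$ has arbitrarily small open neighborhoods that deformation retract onto it. It also shows that points outside $Y$ have arbitrarily small contractible open neighborhoods, and that $X$ is $LC^m$ at each point of $Y$ where $Y$ is $LC^m$.
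\end{remark}

\subsection{Nerves and the shape kernel}

Let $X$ be paracompact Hausdorff. Each cover $\scru$ has a \textit{canonical map} $p_{\scru}:X\to N(\scru)$ to its nerve, that is, a map with $p_{\scru}^{-1}(\st(U))\subseteq U$ for every vertex $U$. Any two canonical maps are homotopic, so the subgroup $\ker(p_{\scru\#})$ of $\pi_n(X,x_0)$ depends only on $\scru$. All that we need from shape theory \cite{MS} is the formula
\[\ker(\Psi_n)=\bigcap_{\scru}\ker(p_{\scru\#}).\]
The cosets of the groups $\ker(p_{\scru\#})$ form a basis of the \textit{shape topology} on $\pi_n(X,x_0)$.

\section{Spanier Groups of Higher Order}

Given $f:S^n\to X$ and a path $\alpha$ from $x_0$ to $f(z_0)$, let $\alpha\ast f$ be the usual path-conjugate, defined using a fixed retraction of $S^n\times I$ onto $S^n\times\{0\}\cup\{z_0\}\times I$. Every based map freely homotopic to $f$ represents $[\alpha\ast f]$ for some $\alpha$.

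\begin{definition}\label{spdef}
Let $\scru$ be a cover of $X$ and let $T$ be a compact polyhedron. A map $f:S^n\to X$ \textit{$\scru$-factors through $T$} if there are a map $q:S^n\to T$ and a function $s:T\to X$ such that each point of $T$ has a neighborhood $O$ for which
\[s(O)\cup f(q^{-1}(O))\quad\text{is $\scru$-small.}\]
For $d\geq 0$, let $\Spd{d}(\scru,x_0)\leq\pi_n(X,x_0)$ be generated by the classes $[\alpha\ast f]$ where $f$ $\scru$-factors through a contractible compact polyhedron of dimension at most $d$. The \textit{$n$-th Spanier group of order $d$} is
\[\Spd{d}(X,x_0)=\bigcap_{\scru}\Spd{d}(\scru,x_0).\]
The cosets of the groups $\Spd{d}(\scru,x_0)$ form a basis of the \textit{Spanier topology of order $d$}.
\end{definition}

A map $\scru$-factors through a point exactly when its image is $\scru$-small. Hence $\Spd{0}(\scru,x_0)=\Sp(\scru,x_0)$.

\begin{remark}\label{onto}
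If $q$ is onto, then $s$ can be left out of the definition: it is enough that $f(q^{-1}(t))$ be $\scru$-small for each $t\in T$. Indeed, choose $s(t)\in f(q^{-1}(t))$ for all $t$. If $f(q^{-1}(t))\subseteq U\in\scru$, then $O=T\setminus q(S^n\setminus f^{-1}(U))$ is an open neighborhood of $t$ with $s(O)\cup f(q^{-1}(O))\subseteq U$.
\end{remark}

One inclusion in our theorems requires no local hypothesis.

\begin{lemma}\label{easy}
If $X$ is paracompact Hausdorff, then $\Spd{d}(\scru,x_0)\subseteq\ker(p_{\scru\#})$ for every cover $\scru$ and every $d$. Consequently, $\Spd{d}(X,x_0)\subseteq\ker(\Psi_n)$.
\end{lemma}

\begin{proof}
Suppose that $f$ $\scru$-factors through a contractible $T$ by means of $q$ and $s$. Choose a finite cover $\{O_i\}$ of $T$, sets $U_i\in\scru$ containing $s(O_i)\cup f(q^{-1}(O_i))$, and a partition of unity $\{\phi_i\}$ subordinate to $\{O_i\}$. The sets $U_i$ with $\phi_i(t)>0$ all contain $s(t)$. Hence $g(t)=\sum_i\phi_i(t)U_i$ defines a map $g:T\to N(\scru)$.

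For $z\in S^n$, every vertex with a positive coefficient in $g(q(z))$ or in $p_{\scru}(f(z))$ is a set containing $f(z)$. These two points therefore lie in a common simplex, and $p_{\scru}\circ f$ is linearly homotopic to $g\circ q$. The latter map is null-homotopic because $T$ is contractible.
\end{proof}

\section{Extension Lemmas}

In this section $X$ is paracompact Hausdorff. We first transfer a null-homotopy in a nerve to $X$, at the cost of continuity.

\begin{lemma}\label{function}
Suppose that $\scrv$ star-refines $\scrw$ and that $f:\partial\Delta\to X$ represents an element of $\ker(p_{\scrv\#})$. Then there are a function $h:\Delta\to X$ extending $f$ and a number $\delta>0$ such that $h(S)$ is $\scrw$-small whenever $\diam S<\delta$.
\end{lemma}

\begin{proof}
Extend $p_{\scrv}\circ f$ to a map $H:\Delta\to N(\scrv)$. For each $z\in\Delta$, choose a vertex $V_z$ with $H(z)\in\st(V_z)$ and a point $h(z)\in V_z$. Since $p_{\scrv}$ is canonical, we may take $h(z)=f(z)$ on $\partial\Delta$. If $H(z)\in\st(V)$, then $V_z$ meets $V$, and so $h(z)\in\St(V,\scrv)$. Let $\delta$ be a Lebesgue number of the cover $\{H^{-1}(\st(V))\}$.
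\end{proof}

\begin{definition}
A \textit{partial $\scru$-realization} of a finite complex $K$ is a map $g:M\to X$, defined on a subcomplex $M\supseteq K_0$, such that $g(\sigma\cap M)$ is $\scru$-small for every simplex $\sigma$ of $K$.
\end{definition}

If $K$ triangulates $\Delta$ with mesh less than $\delta$, the function $h$ of Lemma \ref{function} restricts to a partial $\scrw$-realization $\partial\Delta\cup K_0\to X$. The case $E=X$ of the next lemma is the usual skeletal extension argument; compare \cite[Section 4]{AB}.

\begin{lemma}\label{extension}
Let $k\geq -1$ and suppose that $X$ is $LC^k$ at each point of a closed set $E$. For every cover $\scru$, there are a refinement $\scrv$ of $\scru$ and an open set $\Omega\supseteq E$ with the following property. If $g:M\to X$ is a partial $\scrv$-realization of $K$, and $K'$ is a subcomplex of $K$ with $g(K'_0)\subseteq\Omega$, then $g$ extends to a partial $\scru$-realization $M\cup K'_{k+1}\to X$ of $K$.
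\end{lemma}

\begin{proof}
We use induction on $k$. For $k=-1$, take $\scrv=\scru$ and $\Omega=X$.

Let $k\geq0$ and let $\scru'$ star-refine $\scru$. For $x\in E$, choose open sets $x\in W_x\subseteq U_x\in\scru'$ such that every map $S^k\to W_x$ extends to a map $D^{k+1}\to U_x$. Let $\scrw$ refine $\scru'$ and star-refine $\{W_x\mid x\in E\}\cup\{X\setminus E\}$. Apply the inductive hypothesis to $\scrw$ to obtain $\scrv$ and $\Omega'$, and put $\Omega=\Omega'\cap\St(E,\scrw)$.

Given $g$ and $K'$, first extend $g$ to a partial $\scrw$-realization on $M\cup K'_k$. Let $\tau$ be a $(k+1)$-simplex of $K'$ that is not in $M$. Then $g(\partial\tau)\subseteq W$ for some $W\in\scrw$. As $W$ meets $\Omega$, the set $\St(W,\scrw)$ meets $E$, and so it lies in some $W_x$. Extend $g$ over $\tau$ with values in $U_x$.

Now let $\sigma$ be any simplex of $K$, and choose $U'\in\scru'$ containing $g(\sigma\cap(M\cup K'_k))$. Each newly filled face of $\sigma$ maps into a member of $\scru'$ that meets $U'$. Thus $g(\sigma\cap(M\cup K'_{k+1}))$ lies in the $\scru$-small set $\St(U',\scru')$.
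\end{proof}

\begin{lemma}\label{cone}
Let $X$ be $LC^m$ at $x$, where $m\geq0$. Every neighborhood $U$ of $x$ contains an open neighborhood $V$ of $x$ such that each map from a non-empty finite complex $P$ to $V$ extends to a map $Q\to U$, where $Q\supseteq P$ is a finite $m$-connected complex.
\end{lemma}

\begin{proof}
Choose open neighborhoods $V=V_0\subseteq V_1\subseteq\dots\subseteq V_{m+1}\subseteq U$ of $x$ such that $k$-spheres in $V_k$ contract in $V_{k+1}$. The complex $Q=P\cup C(P_m)$ has the same $(m+1)$-skeleton as $CP$, so it is $m$-connected. Send the cone point to $x$. Then extend over the new $(k+1)$-simplices with values in $V_{k+1}$, for $k=0,\dots,m$ in turn.
\end{proof}

\section{A proof of Theorem \ref{main}}\label{secproof}

The following lemma moves $\partial\Delta$ close to an $(n-m)$-dimensional cone, while using only an $(m+1)$-dimensional part of the interior of $\Delta$.

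\begin{lemma}\label{dual}
Let $0\leq m\leq n-1$ and $\epsilon>0$. There are compact subpolyhedra $R,P\subseteq\partial\Delta$, with $\dim R=m$ and $\dim P=n-m-1$, and maps
\[j:\partial\Delta\to\partial\Delta\cup CR,\qquad q:\partial\Delta\to CP\]
such that $j$ is homotopic to the inclusion, $q$ is onto, $j(z_0)=q(z_0)$, and $\|j(z)-q(z)\|<\epsilon$ for all $z$.
\end{lemma}

\begin{proof}
Take a subdivision $L$ of $\partial\Delta$ with mesh less than $\epsilon$. Let $R=L_m$, and let $P$ be the subcomplex of $\sd L$ spanned by the barycenters of the simplices of dimension greater than $m$. Each $n$-simplex of $\sd L$ is the join of an $m$-simplex in $R$ and an $(n-m-1)$-simplex in $P$. Thus each $z\in\partial\Delta$ can be written as
\[z=(1-t)y+tx,\qquad x\in R,\quad y\in P,\quad 0\leq t\leq 1,\]
with $x$ and $y$ in a common simplex of $\sd L$. Here $t$ is a continuous function of $z$. The point $x$ is determined and continuous where $t>0$, and the same holds for $y$ where $t<1$. For $1\leq\lambda\leq2$, set
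\[j_\lambda(z)=\begin{cases}(1-\lambda t)y+\lambda tx&\text{if }\lambda t\leq1,\\ (2-\lambda t)x&\text{if }\lambda t\geq1,\end{cases}
\qquad\qquad q(z)=\min\{1,2-2t\}\,y.\]
The coefficient of $x$ tends to $0$ as $t\to0$, and the coefficients of $y$ tend to $0$ as $t\to1$, uniformly in $\lambda$. So $q$ is continuous, and $j_\lambda$ is a homotopy in $\partial\Delta\cup CR$ from the inclusion to $j=j_2$.

Every pair $(y,t)\in P\times I$ occurs, so $q$ is onto. Since $z_0\in R$, we have $j(z_0)=q(z_0)=0$. Finally, $j(z)-q(z)=\min\{2t,2-2t\}(x-y)$ has norm less than $\epsilon$.
\end{proof}

\begin{lemma}\label{key}
Let $n\geq1$ and $-1\leq m\leq n-1$, and let $X$ be paracompact, Hausdorff, and $LC^m$. For every cover $\scru$, there is a cover $\scrv$ such that
\[\ker(p_{\scrv\#})\subseteq\Spd{n-m}(\scru,x_0).\]
If $n\leq2m+1$, then each element of $\ker(p_{\scrv\#})$ also has a representative that is $\scru$-close to a null-homotopic based map.
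\end{lemma}

\begin{proof}
Let $\scru'$ star-refine $\scru$. Apply Lemma \ref{extension} to $\scru'$, with $E=X$ and $k=m$, to obtain a refinement $\scrw$. Let $\scrv$ star-refine $\scrw$. Given $[f]\in\ker(p_{\scrv\#})$, take $h$ and $\delta$ from Lemma \ref{function}. If $m=-1$, we are done, since the inclusion $\partial\Delta\to\Delta$ and the function $h$ show that $f$ $\scru$-factors through $\Delta$.

Let $m\geq0$, and apply Lemma \ref{dual} with $\epsilon=\delta/4$. Choose a triangulation $K$ of $\Delta$, of mesh less than $\delta/4$, in which $CR$ and $CP$ are subcomplexes. The restriction of $h$ to $\partial\Delta\cup K_0$ extends to a partial $\scru'$-realization
\[g:M=\partial\Delta\cup K_{m+1}\to X.\]
We claim that
\begin{equation}\label{modulus}
g(S)\text{ is $\scru$-small whenever }S\subseteq M\text{ and }\diam S\leq\delta/2.
\end{equation}
The vertices of the simplices that meet $S$ form a set of diameter less than $\delta$. As $g=h$ on vertices, $g$ maps them all into one set $U'\in\scru'$. Hence $g(S)\subseteq\St(U',\scru')$, which proves the claim.

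Since $CR\subseteq K_{m+1}$, the map $f'=g\circ j$ is defined and is freely homotopic to $f$. Thus $[f]=[\alpha\ast f']$ for some path $\alpha$. For $w\in CP$, the set $j(q^{-1}(w))$ lies within $\delta/4$ of $w$, so $f'(q^{-1}(w))$ is $\scru$-small by \eqref{modulus}. By Remark \ref{onto}, $f'$ $\scru$-factors through $CP$, which is contractible and has dimension $n-m$.

If $n\leq 2m+1$, then $CP\subseteq K_{m+1}$ as well. The map $f''=g\circ q$ is then defined and null-homotopic. It agrees with $f'$ at $z_0$ and is $\scru$-close to $f'$ by \eqref{modulus}. Therefore $\alpha\ast f'$ is $\scru$-close to the null-homotopic map $\alpha\ast f''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{easy} and \ref{key} show that the Spanier topology of order $n-m$ is the shape topology. Intersecting over all covers gives $\ker(\Psi_n)=\Spd{n-m}(X,x_0)$. The second statement is proved in Example \ref{exoptimal}.
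\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Suppose that $n\leq2m+1$. We may assume $m\leq n-1$. Applying Lemma \ref{key} to the cover by balls of radius $\epsilon/2$ gives a cover $\scrv$ such that $\rho(g,0)\leq\epsilon$ for all $g\in\ker(p_{\scrv\#})$. Both topologies are group topologies, so the shape topology is at least as fine as the pseudometric topology. The reverse comparison is part of \cite[Theorem 1.1]{BFmetric}. The case $n\geq2m+2$ is Example \ref{exmetric}.
\end{proof}

\section{When does the ordinary Spanier group suffice?}\label{secordinary}

\begin{remark}
A set $Z$ with $\dim Z\leq0$ is zero-dimensional in $X$ if $X$ is metrizable, or if $X$ is paracompact Hausdorff and $Z$ is closed. In either case $Z$ is paracompact, so it has a partition into $\scru$-small relatively open sets. These expand to disjoint $\scru$-small open subsets of $X$, by distance functions in the first case and by collectionwise normality in the second.
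\end{remark}

Under the hypotheses of Theorem \ref{ordinary}, the extension process is obstructed only in finitely many disjoint regions with small images. We deal with those regions by homotopy excision.

\begin{lemma}\label{excision}
Let $m\geq1$ and $m+2\leq n\leq2m+1$. Let $Y$ be a connected CW-complex with $\pi_i(Y)=0$ for $2\leq i\leq n-m$, and let $\{Q_\lambda\}$ be a family of disjoint $m$-connected subcomplexes. Put $Y'=Y\cup\bigcup_\lambda CQ_\lambda$. Then the kernel of $\pi_n(Y)\to\pi_n(Y')$ is generated by path-conjugates of maps $S^n\to Q_\lambda$.
\end{lemma}

\begin{proof}
The $Q_\lambda$ are simply connected, so $\pi_1(Y)\cong\pi_1(Y')$. The universal cover of $Y'$ is obtained from that of $Y$ by coning off all lifts of the $Q_\lambda$. We may therefore assume that $Y$ is simply connected, and hence $(n-m)$-connected.

Form a complex $Q\simeq\bigvee_\lambda Q_\lambda$ by joining each $Q_\lambda$ to a new vertex by an edge. Extend the inclusions to a based cellular map $Q\to Y$, and let $Y''\simeq Y$ be its mapping cylinder. Each $Q_\lambda\subseteq Y$ contracts in $Y''/Q$, so $Y\to Y''/Q$ extends over $Y'$. The complex $Q$ is $m$-connected. The pair $(Y'',Q)$ is $(n-m)$-connected because $n-m-1\leq m$.

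If a CW-pair $(B,A)$ is $r$-connected and $A$ is $s$-connected, then $\pi_i(B,A)\to\pi_i(B/A)$ is an isomorphism for $i\leq r+s$ \cite[Proposition 4.28]{Hatcher}. Thus $\pi_n(Y'',Q)\to\pi_n(Y''/Q)$ is injective. It follows that the kernel in question lies in the image of $\pi_n(Q)$.

Up to homotopy, a finite product of $m$-connected complexes is obtained from their wedge by attaching cells of dimension at least $2m+2$, and the $(2m+2)$-cells are attached by Whitehead products. By compactness of $S^n$, the group $\pi_n(Q)$ is therefore generated by the groups $\pi_n(Q_\lambda)$ and, if $n=2m+1$, by Whitehead products of elements of $\pi_{m+1}(Q)$. In that case $\pi_{m+1}(Y)=\pi_{n-m}(Y)=0$, so these products vanish in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ordinary}]
Fix a cover $\scru$. By Lemma \ref{easy}, it suffices to find $\scrv$ with $\ker(p_{\scrv\#})\subseteq\Sp(\scru,x_0)$. Let $Z$ be the set of points where $X$ is not $LC^{n-1}$. Make the following choices in order.
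\begin{enumerate}
\item By Lemma \ref{cone}, choose a refinement $\scru_1$ of $\scru$ such that each map of a non-empty finite complex with $\scru_1$-small image extends to a map of a finite $m$-connected complex with $\scru$-small image. Let $\scru_2$ star-refine $\scru_1$.
\item Choose a family $\scrg$ of disjoint $\scru_2$-small open sets covering $Z$, taking $\scrg=\emptyset$ if $Z=\emptyset$.
\item Apply Lemma \ref{extension} to $\scru_2$, with $k=n-1$ and $E=X\setminus\bigcup\scrg$, to obtain a cover $\scru_3$ and an open set $\Omega$.
\item Let $\scrw$ refine both $\scru_3$ and the cover $\scrg\cup\{\Omega\}$. Let $\scrv$ star-refine $\scrw$.
\end{enumerate}

Let $[f]\in\ker(p_{\scrv\#})$. By Lemma \ref{function}, $f$ extends to a partial $\scrw$-realization $g:\partial\Delta\cup K_0\to X$ of a triangulation $K$ of $\Delta$. Let $K'$ consist of the simplices whose vertices all map into $\Omega$. By (3), $g$ extends to a partial $\scru_2$-realization on
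\[M=\partial\Delta\cup K_0\cup K'_n.\]

By (4), the vertices of any simplex not in $K'$ all map into a single $G\in\scrg$. For each $G$, let $B_G$ be the union of these closed simplices, and discard the empty $B_G$. The $B_G$ are disjoint subcomplexes, and $K=K'\cup\bigcup_G B_G$. Put $P_G=B_G\cap M$. No $(n+1)$-simplex of $B_G$ belongs to $K'$, so
\begin{equation}\label{frontier}
B_G\cap(M\cup K')=P_G.
\end{equation}
The set $g(P_G)\subseteq\St(G,\scru_2)$ is $\scru_1$-small. By (1), we can attach to $M$ disjoint $m$-connected complexes $Q_G$ along the $P_G$, and extend $g$ so that each $g(Q_G)$ is $\scru$-small. By CW-approximation, $g$ extends further to a weak homotopy equivalence $\gamma:Y\to X$, where $Y$ is a CW-complex having $M\cup\bigcup_GQ_G$ as a subcomplex.

Let $Y^+$ be obtained from $Y$ by attaching the $(n+1)$-simplices $\sigma$ of $K'$ along their boundaries. The homomorphism $\pi_n(Y)\to\pi_n(Y^+)$ is onto, and its kernel is generated by path-conjugates of the spheres $\partial\sigma$. By \eqref{frontier}, the inclusion $M\cup K'\to Y^+$ extends to a map
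\[\Delta\to Y^+\cup\bigcup_G CQ_G\]
that sends $B_G$ into the contractible space $CQ_G$. Hence the class $\xi\in\pi_n(Y,z_0)$ of $\partial\Delta$ dies in this union.

If $m=n-1$, then $Z=\emptyset$ and there are no cones. Otherwise $1\leq m\leq n-2$, and Lemma \ref{excision} applies to $Y^+$, because $\pi_i(Y^+)\cong\pi_i(X)$ for $i<n$. In both cases, $\xi$ is a product of path-conjugates of maps into the sets $\partial\sigma$ and $Q_G$. These sets have $\scru$-small images under $\gamma$. Therefore $[f]=\gamma_\#(\xi)\in\Sp(\scru,x_0)$.
\end{proof}

\section{Examples}

Homology and cohomology are singular throughout. Our basic building block is a version of the familiar compactified telescope of degree two maps; see \cite{Melikhov} for background on such telescopes.

\begin{example}\label{exA}
For each $k\geq1$, there are a based Peano continuum $(A_k,o)$ and a based map $a_k:S^k\to A_k$ such that
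\begin{enumerate}
\item $A_k$ is $(k-1)$-connected, $LC^{k-1}$, and locally contractible away from $o$,
\item $[a_k]\in\pi_k(A_k,o)$ has a representative in every neighborhood of $o$,
\item the Hurewicz image of $[a_k]$ has infinite order in $H_k(A_k)$.
\end{enumerate}

Start with a wedge of $k$-spheres $s_1,s_2,\dots$ at a vertex $o$, and let $s_0$ be constant. For $j\geq1$, attach a $(k+1)$-cell $e_j$ to $s_{j-1}\vee s_j$ along $s_j\cdot s_{j-1}^{-2}$. Let $A_k$ be this complex, retopologized as the one-point compactification of the complement of $o$. It is compact and metrizable, and its closed cells converge to $o$. Choose a sequence $b_j\in\{0,1\}$ that is not eventually periodic, and let $a_k$ be the infinite concatenation $s_1^{b_1}\cdot s_2^{b_2}\cdots$. By induction, every $s_j$ is null-homotopic. Hence $a_k$ is homotopic to each of its tails, which gives (2).

For (1), let $T_J$ be the union of the $s_j$ with $j\geq J$ and the $e_j$ with $j>J$, so that $T_0=A_k$. As in cellular approximation, a map $S^i\to T_J$ with $i<k$ can be pushed out of each open $(k+1)$-cell, and then out of each open $k$-cell. Each push is supported on the preimage of the open cell and stays within its closure. The diameters of the cells tend to zero, so the pushes for all cells of one dimension combine to a continuous homotopy. Thus $T_J$ is $(k-1)$-connected. Since $A_k$ is obtained from $T_J$ by attaching finitely many cells, Remark \ref{cells} gives arbitrarily small $(k-1)$-connected neighborhoods of $o$. Every other point has a neighborhood that is open in a finite CW-complex.

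For (3), let $E$ be the union of the spheres. Suppose that $r[a_k]=0$ in $H_k(A_k)$ with $r\neq0$. Then $r[a_k]=\partial c$ in $H_k(E)$ for some $c\in H_{k+1}(A_k,E)$. Collapsing the $s_j$ with $j>J$ and the $e_j$ with $j>J+1$ gives a finite CW-pair. There $c$ becomes a cellular chain $\sum_{j\leq J+1}c_je_j$, whose coefficients $c_j\in\bbz$ do not depend on $J$. Taking boundaries gives $rb_j=c_j-2c_{j+1}$ for all $j$. Hence $r\sum_j2^{j-1}b_j=c_1$ in the $2$-adic integers. This is impossible, since a rational $2$-adic integer has eventually periodic digits.
\end{example}

The next two lemmas give lower bounds on the order of a Spanier group that contains a given class.

\begin{lemma}\label{PL}
Let $T$ be a compact polyhedron with $\dim T<l$, and let $q:B\to T$ and $\phi:B\to\bbr^l$ be maps. Suppose that $T$ is covered by open sets $O$ with $\diam\phi(q^{-1}(O))\leq\epsilon$. Then there is a map $g:T\to\bbr^l$ with nowhere dense image such that $\|g\circ q-\phi\|\leq\epsilon$.
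\end{lemma}

\begin{proof}
Triangulate $T$ so that each open star lies in one of the sets $O$. For a vertex $v$, choose $g(v)\in\phi(q^{-1}(\st(v)))$ if this set is non-empty, and put $g(v)=0$ otherwise. Extend linearly. Then $g(q(z))$ is a convex combination of points within $\epsilon$ of $\phi(z)$, and $g(T)$ lies in finitely many proper affine subspaces.
\end{proof}

\begin{lemma}\label{wedge}
Let $(Y,y)$ be path connected and metrizable, and let $k\geq1$, $l\geq2$, and $n=k+l-1$. Let $\iota$ be the class of the sphere in $X=Y\vee S^l$. There is a cover $\scru$ of $X$ with the following property. If $a\in\pi_k(Y,y)$ has non-zero Hurewicz image, or if $k=1$ and $a\neq1$, then the Whitehead product $[a,\iota]$ does not belong to $\Spd{l-1}(\scru,y)$.
\end{lemma}

\begin{proof}
Identify $S^l\setminus\{y\}$ with $\bbr^l$, and let $D$ be the closed ball of radius $3$ about $0$. Let $\scru$ consist of $X\setminus D$ and the open balls of diameter $1$ in $\bbr^l$.

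Suppose that $f$ $\scru$-factors through $T$ by means of $q$, where $\dim T<l$. Apply Lemma \ref{PL} on $B=f^{-1}(D)$ to obtain $g$ with $\|g\circ q-f\|\leq1$ on $B$. Choose $w\notin g(T)$ with $\|w\|<1$. On $B$, deform $f$ linearly to
\[f+\min\{1,3-\|f\|\}\,(g\circ q-f),\]
and leave $f$ unchanged elsewhere. The new map equals $g\circ q$ where $\|f\|\leq2$, and has norm at least $1$ on the rest of $B$. So it misses $w$. Now $X\setminus\{w\}$ deformation retracts onto $Y$, and $\pi_1(Y)\to\pi_1(X)$ is onto. It follows that $\Spd{l-1}(\scru,y)$ lies in the image of $\pi_n(Y,y)$. The retraction $X\to Y$ is injective on that image and kills $[a,\iota]$. It therefore remains to show that $[a,\iota]\neq0$.

Suppose that $a$ has non-zero Hurewicz image. Choose $u\in H^k(Y;\bbq/\bbz)$ with $u(a)\neq0$ and a generator $v\in H^l(S^l;\bbz)$, and pull both back to $X$. They vanish on the open sets $\bbr^l$ and $X\setminus\{0\}$ respectively, so $u\smile v=0$. If $[a,\iota]=0$, then $a\vee\iota$ extends over $S^k\times S^l$. The pullback of $u\smile v$ then takes the value $\pm u(a)$ on the fundamental class, a contradiction.

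If $k=1$ and $a\neq1$, then $[a,\iota]=0$ would mean $a\cdot\iota=\iota$. Replacing $Y$ by a CW-approximation does not change the weak homotopy type of $X$. In the universal cover, $a\cdot\iota$ and $\iota$ are then represented by two different attached $l$-spheres, which are independent in homology.
\end{proof}

\begin{example}[The order $n-m$ is optimal]\label{exoptimal}
For $0\leq m\leq n-2$, let
\[X=A_{m+1}\vee S^{n-m}.\]
This is an $LC^m$ Peano continuum, locally contractible except at $o$. Every map to a polyhedron kills $[a_{m+1}]$, by Example \ref{exA}(2), and hence kills $[a_{m+1},\iota]$. By Lemma \ref{wedge},
\[[a_{m+1},\iota]\in\ker(\Psi_n)\setminus\Spd{n-m-1}(X,o).\]
If also $n\leq2m+1$, then $X$ is $(n-m-1)$-connected. So the vanishing of $\pi_{n-m}$ cannot be omitted from Theorem \ref{ordinary}.

For $m=-1$, let $\Gamma$ be the closure of the graph $\Gamma_1$ of $\sin(1/x)$, $0<x\leq1$, and fix $y_0\in\Gamma\setminus\Gamma_1$. Consider the continuum
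\[X=(S^n\times\Gamma)\cup(D^{n+1}\times\{y_0\}),\]
based in its path component $S^n\times\Gamma_1$. Here $S^n$ is the unit sphere. The generator of $\pi_n(X,x_0)\cong\bbz$ is freely homotopic to maps arbitrarily close to the inessential sphere $S^n\times\{y_0\}$. Thus $\ker(\Psi_n)=\bbz$.

Let $r:X\to D^{n+1}$ be the projection, and let $\scru$ consist of the preimages of the open sets of diameter at most $1/2$. Suppose that $f:S^n\to S^n\times\Gamma_1$ $\scru$-factors by means of $q$ through a contractible $T$ with $\dim T\leq n$. Lemma \ref{PL} gives $g$ with $\|g\circ q-r\circ f\|\leq1/2$, and a point $w\notin g(T)$ with $\|w\|<1/2$. In $\bbr^{n+1}\setminus\{w\}$, the map $r\circ f$ is homotopic to the inessential map $g\circ q$, so it has degree zero. Hence $\Spd{n}(X,x_0)=0$.
\end{example}

The same Whitehead products detect every failure of the $LC^m$ property in a locally path-connected metrizable space.

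\begin{corollary}\label{converse}
Let $1\leq m\leq n-1$ and let $X$ be metrizable and locally path connected. Then $X$ is $LC^m$ if and only if the Spanier topology of order $n-m$ on $\pi_n(Y\vee S^l,y)$ is the shape topology for every connected open $Y\subseteq X$, every $y\in Y$, and every $l\geq2$.
\end{corollary}

\begin{proof}
If $X$ is $LC^m$, then so is $Y\vee S^l$, and Lemmas \ref{easy} and \ref{key} apply.

Otherwise, there are $1\leq k\leq m$ and a point $y$ at which $X$ is $LC^{k-1}$ but not $LC^k$. Then $y$ has a neighborhood $U$ such that every smaller neighborhood contains a $k$-sphere that is essential in $U$. By local path connectivity, these spheres may be based at $y$. Apply Lemma \ref{cone} to $U$ with $k-1$ in place of $m$, and let $Y\subseteq V$ be a connected open neighborhood of $y$.

Suppose that $k\geq2$. A null-homologous $k$-sphere in $Y$ factors, up to homotopy, through a null-homologous sphere in a finite complex $P$. That sphere contracts in the $(k-1)$-connected complex $Q$ by the Hurewicz theorem, so the original sphere contracts in $U$. Thus, for every $k\geq1$, there are arbitrarily small spheres $a$ at $y$ to which Lemma \ref{wedge} applies.

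Take $l=n-k+1$, so that $l\geq2$ and $l-1\geq n-m$. For every cover $\scrv$ of $Y\vee S^l$, the group $\ker(p_{\scrv\#})$ contains one of the products $[a,\iota]$. For the cover $\scru$ of Lemma \ref{wedge}, the group $\Spd{n-m}(\scru,y)$ contains none of them. So the topologies differ.
\end{proof}

We turn to the other two restrictions in Theorem \ref{ordinary}.

\begin{example}[An arc of exceptional points]\label{exarc}
Let $n\geq3$ and let $X$ be the unreduced suspension of $A_{n-1}$. It is $(n-1)$-connected, $LC^{n-2}$, and locally contractible outside an arc. The suspension of $a_{n-1}$ is non-zero in $H_n(X)\cong H_{n-1}(A_{n-1})$. It is homotopic to maps arbitrarily close to the suspension of a constant map, so it gives a non-zero element of $\ker(\Psi_n)$. But $X$ is covered by two contractible open sets, so $\Sp(X,x_0)=0$.
\end{example}

In the last two examples, $m\geq0$ and $n\geq2m+2$. We put
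\[k=m+1,\qquad l=n-k\geq k,\qquad F=S^k\times S^l,\qquad W=S^k\vee S^l\subseteq F.\]

\begin{example}[The bound $n\leq2m+1$]\label{exrange}
We construct a non-compact, paracompact Hausdorff space $X$ that is $(n-1)$-connected, $LC^m$, and $LC^{n-1}$ at all points but one, and for which $\Sp(X,x_0)\neq\ker(\Psi_n)$. When $m\geq1$, it satisfies every hypothesis of Theorem \ref{ordinary} except the bound on $n$.

Let $Y_0$ be the shrinking wedge of copies $F_1,F_2,\dots$ of $F$, with inclusions $i_j:F\to Y_0$. It is $LC^m$ by the argument in Example \ref{exA}. Form $Y$ by attaching, for each $j$, a reduced cylinder on $F$ along $i_j$ and $i_{j+1}$, using the weak topology. With rational coefficients, the kernel of $\widetilde H_\ast(Y_0)\to\widetilde H_\ast(Y)$ consists of the finite sums $\sum_j(i_{j\ast}-i_{j+1\ast})c_j$. The retractions $Y_0\to F_j$ show that such a sum equals $i_{1\ast}c$ only if $c=0$. So $H_\ast(F_1;\bbq)$ injects into $H_\ast(Y;\bbq)$, and there are classes $u\in H^k(Y;\bbq)$ and $v\in H^l(Y;\bbq)$ with $\langle u\smile v,[F_1]\rangle=1$. In particular, $[F_1]$ is not a spherical class in $H_n(Y)$.

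Attach discs along the two spheres of $W\subseteq F_1$, and let $P$ be their union with $F_1$. Attach further cells of dimension at most $n$ to obtain an $(n-1)$-connected space $X$. Its local properties follow from Remark \ref{cells}, and $H_n(Y)\to H_n(X)$ is injective. Since $P\simeq F/W=S^n$, a generator of $\pi_n(P)$ gives a class $\zeta\in\pi_n(X)$ with Hurewicz image $[F_1]$. Cover $X$ by contractible open sets and a neighborhood that deformation retracts onto $Y$. The Hurewicz images of the Spanier generators for this cover come from spherical classes of $Y$. Hence $\zeta\notin\Sp(X,x_0)$.

A map $p$ from $X$ to a polyhedron is null-homotopic on $F_j$ for large $j$, and hence on $F_1$. Thus $p|_P$ extends over $P\cup CF_1\simeq\Sigma W$. By the Puppe sequence, the map $S^n\simeq P\to\Sigma W$ is, up to sign, the suspension of the attaching map of the top cell of $F$. That attaching map is a Whitehead product, so its suspension is null-homotopic. Therefore $\zeta\in\ker(\Psi_n)$.
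\end{example}

The final example completes the proof of Theorem \ref{metric}. It is modeled on a punctured $(n+1)$-sphere in which the discs normal to a Hopf link have been replaced by copies of $A_k$ and $A_l$.

\begin{example}[A solution of the Brazas--Fabel problem]\label{exmetric}
Write $a=a_k$ and $b=a_l$. Let $X$ be the double mapping cylinder
\[X=(A_k\times S^l)\ \cup\ (W\times[0,5])\ \cup\ (S^k\times A_l),\]
where $W\times\{0\}$ is attached by $a\times1$ and $W\times\{5\}$ by $1\times b$. It is obtained from its two ends by attaching finitely many cells, so it is an $LC^m$ Peano continuum. Put
\[P=(F\times\{0,5\})\cup(W\times[0,5]).\]
Define $\theta:P\to X$ to be $a\times1$ on $F\times\{0\}$, to be $1\times b$ on $F\times\{5\}$, and to be the natural map on $W\times[0,5]$. If $\chi:(D^n,S^{n-1})\to(F,W)$ is a characteristic map of the top cell, then $\chi\times1$ restricts to a map $S^n\cong\partial(D^n\times[0,5])\to P$. Let $\zeta\in\pi_n(X,x_0)$ be the class of its composite with $\theta$, where $x_0$ is the image of the basepoint.

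\medskip
\textit{The class $\zeta$ lies in $\ker(\Psi_n)$.} Let $p$ be a map from $X$ to a polyhedron. Its image lies in a compact polyhedron, where sufficiently close maps are homotopic. By Example \ref{exA}(2), $a\times1:F\to A_k\times S^l$ is homotopic to maps arbitrarily close to $(x,y)\mapsto(o,y)$. Hence $p\circ(a\times1)$ extends over $D^{k+1}\times S^l$. The same reasoning applies at the other end, so $p\circ\theta$ extends over
\[P'=(D^{k+1}\times S^l)\cup P\cup(S^k\times D^{l+1}).\]
Adding the open cell $(F\setminus W)\times(0,5)$ to $P'$ gives $S^{n+1}$. Thus $P'$ is a deformation retract of a punctured sphere and is contractible. It follows that $p_\#(\zeta)=0$.

\medskip
\textit{The class $\zeta$ satisfies $\rho(\zeta,0)>0$.} Let $t:X\to[0,5]$ be the height function, and put $X_1=\{t<5\}$ and $X_2=\{t>0\}$. Since $X_1\cap X_2\simeq W$ and $H_n(W)=0$, the homomorphism
\[e:H_n(X_1)\to H_n(X_1,X_1\cap X_2)\cong H_n(X,X_2)\]
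is injective. The maps $1\times b$, $a\times b$, and $a\times1$ on the three pieces of $X$ combine to a map $X\to A_k\times A_l$. By Example \ref{exA}(3), there are rational cohomology classes of $A_k$ and $A_l$ with value $1$ on $a$ and $b$ respectively. Let $u\in H^k(X;\bbq)$ and $v\in H^l(X;\bbq)$ be their pullbacks. The class $c=(a\times1)_\ast[F]\in H_n(X_1)$ satisfies
\begin{equation}\label{pairing}
\langle u\smile v,c\rangle=\pm1,
\end{equation}
and the image of $\zeta$ in $H_n(X,X_2)$ is $\pm e(c)$. Let $r:X_1\to S^l$ be the $S^l$-coordinate, with $S^l$ the unit sphere. On $X_1$, the map to $A_l$ is $b\circ r$. So $v|_{X_1}$ is pulled back along $r$.

By uniform continuity, and because $W\times[1,4]$ is a compact polyhedron, there is an $\epsilon>0$ such that any two $\epsilon$-close maps $f,g:S^n\to X$ have the following properties.
\begin{enumerate}
\item $|tf-tg|<1$ everywhere.
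\item $\|rf-rg\|<1$ on the set $\{tf\leq3\}$.
\item On $\{2\leq tf\leq3\}$, the maps $f$ and $g$ are homotopic in $W\times[1,4]$ by a homotopy whose tracks have $r$-images of diameter less than $1$.
\end{enumerate}
Suppose, for a contradiction, that $f$ represents $\zeta$ and is $\epsilon$-close to a null-homotopic map $g$. Choose a compact $n$-dimensional submanifold $B\subseteq S^n$ with $tf\leq3$ on $B$ and $tf\geq2$ on the closure of $S^n\setminus B$. A regular sublevel set of a smooth approximation to $tf$ will do. On the closed oriented manifold $\widehat B=\partial(B\times I)$, define $H:\widehat B\to X_1$ by using $f$ on $B\times\{0\}$, $g$ on $B\times\{1\}$, and the homotopy from (3) on $\partial B\times I$.

Both $f$ and $g$ map the closure of $S^n\setminus B$ into $X_2$, and $H(\partial B\times I)\subseteq X_2$. Hence $e(H_\ast[\widehat B])$ is, up to sign, the image of $f_\ast[S^n]-g_\ast[S^n]$ in $H_n(X,X_2)$. This image is $\pm e(c)$, because $g$ is null-homotopic. As $e$ is injective, $H_\ast[\widehat B]=\pm c$. By \eqref{pairing}, $H^\ast v\neq0$.

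On the other hand, let $\operatorname{pr}:\widehat B\to B$ be the projection. By (2) and (3), the maps $r\circ H$ and $r\circ f\circ\operatorname{pr}$ are nowhere antipodal, so they are homotopic. Therefore
\[H^\ast v=\operatorname{pr}^\ast\big((f^\ast v)|_B\big)=0,\]
since $f^\ast v\in H^l(S^n;\bbq)$ and $0<l<n$. This contradiction proves that $\rho(\zeta,0)\geq\epsilon$.

Every neighborhood of $0$ in the shape topology contains $\zeta$. So the pseudometric topology on $\pi_n(X,x_0)$ is strictly finer than the shape topology. Taking $m=0$ gives such a Peano continuum for every $n\geq2$.
\end{example}

\end{document}
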